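\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Survival of a single family: a short proof]{Survival of a single family
in a critical branching process with immigration in random environment:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A critical branching process with geometric offspring laws evolves in an i.i.d.\
random environment and receives one immigrant per generation. Smadi and Vatutin
found the asymptotic probability that the whole population at time $n$ descends
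from the immigrant of generation $i$, when $i$ is fixed, when $n-i$ is fixed,
and when both are large. We give a short proof which treats the three cases
together and uses no conditioned random walks. The only tool needed from
fluctuation theory is Spitzer's identity. The continuity assumption in the third
case is removed, and the role of lattice environments is clarified.
\end{abstract}

\section{Introduction and main result}

The model describes a population whose offspring law is drawn afresh in every
generation, and which is joined by one newcomer at each step. The environment
$\mathcal{E}=\{F_n,\,n\ge1\}$ consists of independent copies of a random
probability measure $F$ on $\{0,1,2,\ldots\}$, which we identify with its
generating function. The population sizes are defined by
\[
Y_0=1,\qquad Y_n^-=\xi_{n1}+\ldots+\xi_{nY_{n-1}},\qquad Y_n=Y_n^-+1,
\]
where, given $\mathcal{E}$, the variables $\xi_{nj}$ are independent and
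$\xi_{nj}$ has law $F_n$. The initial individual counts as the immigrant of
generation $0$. Other initial states are discussed in Section~\ref{sec_init}.

For $0\le i<n$, the descendants at time $n$ of the immigrant of generation $i$
form the $(i,n)$-clan. Denote by $\A_i(n)$ the event that this clan is nonempty
while the $(k,n)$-clans with $k<n$, $k\ne i$, are all empty.

Processes of this kind go back to the work of Kesten, Kozlov and Spitzer
\cite{KKS} on random walks in random environment. The events $\A_i(n)$ were
introduced by Smadi and Vatutin \cite{SV}, who determined their asymptotic
probabilities in the critical case and later studied the size of the surviving
clan \cite{SV2}. The subcritical case was treated by Vatutin and Dyakonova
\cite{VD}.

Put $X=\log F'(1)$ and $X_n=\log F_n'(1)$. The associated random walk
$\mathbf{S}$ is given by $S_0=0$, $S_n=X_1+\ldots+X_n$. The first two
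hypotheses below are those of \cite{SV}.

\medskip
\noindent\textbf{Hypothesis A1}. Almost surely, $F(s)=1/(1+e^X(1-s))$.

\medskip
\noindent\textbf{Hypothesis A2}. $\EE[X]=0$,
$\sigma^2:=\EE[X^2]\in(0,\infty)$ and $\EE[e^X+e^{-X}]<\infty$.

\medskip
We call $X$ lattice if it is concentrated on a set $x_0+h\Z$ with $h>0$. The
largest such $h$ is its span.

\medskip
\noindent\textbf{Hypothesis A3$'$} (aperiodicity). Either $X$ is nonlattice, or
$X$ has span $h$ and is concentrated on $h\Z$.

\begin{theorem}\label{T}
Assume A1--A2 and, in points 1) and 3), also A3$'$. Then

1) for every fixed $i\ge0$,
\[
\lim_{n\to\infty}n^{3/2}\,\PP(\A_i(n))=w_i\in(0,\infty);
\]

2) for every fixed $N\ge1$,
\[
\lim_{n\to\infty}n^{1/2}\,\PP(\A_{n-N}(n))=r_N\in(0,\infty);
\]

3) there is a constant $K\in(0,\infty)$ such that
\[
\lim_{\min(i,n-i)\to\infty}i^{1/2}(n-i)^{3/2}\,\PP(\A_i(n))=K.
\]
\end{theorem}

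This is Theorem 1 of \cite{SV}, with two differences. In point 3), A3$'$
replaces the stronger assumption that $X$ is absolutely continuous. Point 1) is
printed in \cite{SV} under A1--A2 alone, but its proof there quotes a result for
nonlattice $X$, and the restatement of the theorem in \cite{SV2} assumes $X$
nonlattice throughout. Some restriction is necessary: in Section~\ref{sec_per}
we show that point 1) is false under A1--A2 alone, and we prove the
subsequential version which holds when A3$'$ fails.

The proof rests on two observations. The first is that $\PP(\A_i(n))$ is the
integral of one fixed continuous function on $[0,1]^2$ against a product
$\mu_i\otimes\nu_{n-i-1}$, whose factors describe the environment before and
after the arrival of the immigrant. All three statements therefore follow once
the moments of $n^{1/2}\mu_n$ and $n^{3/2}\nu_n$ converge. These moments are
weighted negative moments of the sum $\sum_{k\le n}e^{-S_k}$ and of its analogue
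for $-\mathbf{S}$. The second observation is that the middle part of this sum
may be replaced by its largest term. One pathwise inequality controls the error
and also shows that the limits are positive. What remains depends on the middle
part of the walk only through its minimum and its endpoint, and these are
covered by Spitzer's identity. Thus we need neither $h$-transforms nor the
decomposition according to the position of the minimum used in \cite{SV} for
point 3).

Formula \eqref{H} below is taken from \cite{SV,SV2}. The asymptotics of the
negative moments (Proposition~\ref{P_mom}) are known for nonlattice $X$: see
Guivarc'h and Liu \cite{GL} and the extension in \cite{VD}, as well as the
related results of Kozlov \cite{Ko}, Hirano \cite{Hi}, Le Page and Peign\'e
\cite{LP} and Xu \cite{Xu}. The idea that only the two ends of the path matter
comes from this literature. The way Lemma~\ref{L_min} is derived from a
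factorization identity is also classical, compare \cite{Ig,LP,ABKV}. We prove
both statements in full and use no result of these papers. Our contribution is
the product representation and the short route to Proposition~\ref{P_mom}.

Section~\ref{sec_aux} contains the auxiliary results, and
Section~\ref{sec_proof} deduces Theorem~\ref{T} from them.
Section~\ref{sec_compl}, which is not needed for that proof, deals with periodic
walks and general initial states.

Hypotheses A1--A2 are in force from now on. The letter $C$ stands for positive
constants whose values may change.

\section{Auxiliary results}\label{sec_aux}

\subsection{A product representation}

Set
\[
L_n=\min_{0\le k\le n}S_k,\qquad D_n=\sum_{k=0}^ne^{-S_k},\qquad
\bar D_n=\sum_{k=0}^ne^{S_k}.
\]
Note that $D_n\ge e^{-L_n}\ge\max(1,e^{-S_n})$ and $\bar D_n\ge1$. For $n\ge0$
define finite measures $\mu_n,\nu_n$ on $[0,1]$ by
\[
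\int\varphi\,d\mu_n=\EE\big[\bar D_n^{-1/4}\varphi(1/\bar D_n)\big],\qquad
\int\varphi\,d\nu_n=\EE\big[e^{-S_n}D_n^{-5/4}\varphi(1/D_n)\big].
\]
For $x,y\in(0,1]$ let
\[
\kappa(x,y)=\EE\left[\frac{(xy)^{3/4}}{y+e^{-X}x}\right]>0.
\]
Since $y+e^{-X}x\ge e^{-X/2}(xy)^{1/2}$, the integrand is at most
$e^{X/2}(xy)^{1/4}$. Hence $\kappa$ extends to a continuous function on
$[0,1]^2$.

\begin{lemma}\label{L_prod}
For $0\le i<n$,
\[
\PP(\A_i(n))=\iint\kappa(x,y)\,\mu_i(dx)\,\nu_{n-i-1}(dy).
\]
\end{lemma}

\begin{proof}
Let $B_k=\sum_{j=k}^ne^{-S_j}$, with $B_{n+1}=0$. Given $\mathcal{E}$, the clans
are independent, and the $(k,n)$-clan is empty with probability
$q_k=F_{k+1}(q_{k+1})$, where $q_n=0$. By A1 and backward induction,
$q_k=B_{k+1}/B_k$. Therefore
\begin{equation}\label{H}
\HH_{i,n}:=\PP(\A_i(n)\,|\,\mathcal{E})
=\frac{1-q_i}{q_i}\prod_{k=0}^{n-1}q_k
=\frac{e^{-S_i}}{B_{i+1}}\,\frac{e^{-S_n}}{B_0}.
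\end{equation}
Put $m=n-i-1$, $S'_k=S_{i+1+k}-S_{i+1}$, and define random variables $x,y$ by
\[
\frac1x=\sum_{k=0}^ie^{S_i-S_k},\qquad \frac1y=\sum_{k=0}^me^{-S'_k}.
\]
Then $B_{i+1}=e^{-S_{i+1}}/y$ and $B_0=e^{-S_i}(1/x+e^{-X_{i+1}}/y)$, so that
\begin{equation}\label{split}
\HH_{i,n}=x^{1/4}\cdot e^{-S'_m}y^{5/4}\cdot\frac{(xy)^{3/4}}{y+e^{-X_{i+1}}x}.
\end{equation}
Here $x$, $X_{i+1}$ and $(S'_m,y)$ are independent. The last pair is distributed
as $(S_m,1/D_m)$. Reversing the order of $X_1,\ldots,X_i$ shows that $x$ is
distributed as $1/\bar D_i$. It remains to take expectations.
\end{proof}

\subsection{The minimum of a driftless random walk}

For $a>0$ and $b\ge0$ set
\[
c_n(a,b)=\EE\big[e^{aL_n-b(S_n-L_n)}\big],\qquad g_n=\EE[f(S_n)],
\]
where $f(x)=e^{ax}$ for $x\le0$ and $f(x)=e^{-bx}$ for $x\ge0$. We use four
classical results.

\smallskip
\noindent\emph{Spitzer's identity} \cite{Sp}. For $0\le z<1$,
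\begin{equation}\label{Spitzer}
\sum_{n\ge0}c_n(a,b)z^n=\exp\Big(\sum_{n\ge1}\frac{g_n}{n}z^n\Big).
\end{equation}

\noindent\emph{The Berry--Esseen theorem} \cite[XVI.5]{Fe}. The distribution
functions of $S_n$ and of a centered normal variable with variance $\sigma^2n$
differ by at most $Cn^{-1/2}$.

\smallskip
\noindent\emph{The local limit theorem} \cite[Section 3.5]{Du}. Let $\varphi$ be
continuous with compact support. If $X$ is nonlattice, then
$\sigma\sqrt{2\pi n}\,\EE[\varphi(S_n)]\to\int\varphi(x)\,dx$. If $X$ has span
$h$ and is concentrated on $x_0+h\Z$, then
\begin{equation}\label{LLT}
\sigma\sqrt{2\pi n}\,\EE[\varphi(S_n)]-h\sum_{j\in\Z}\varphi(nx_0+jh)\to0.
\end{equation}

\noindent\emph{Karamata's Tauberian theorem} \cite[XIII.5]{Fe}. If $c_n\ge0$ is
monotone and $\sum c_nz^n\sim C(1-z)^{-1/2}$ as $z\uparrow1$, then
$c_n\sim C(\pi n)^{-1/2}$.

\begin{lemma}\label{L_min}
Let $a,b>0$.

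(i) $n^{1/2}c_n(a,0)$ has a limit in $(0,\infty)$.

(ii) $c_n(a,b)=O(n^{-3/2})$. Under A3$'$, $n^{3/2}c_n(a,b)$ has a limit in
$(0,\infty)$.
\end{lemma}

\begin{proof}
The function $f$ has bounded variation. So, by the Berry--Esseen theorem,
replacing $S_n$ by the normal variable changes $g_n$ by $O(n^{-1/2})$.

(i) Here $g_n=1/2+O(n^{-1/2})$. Thus $\sum(g_n-1/2)/n$ converges absolutely, and
\eqref{Spitzer} is equivalent to $C(1-z)^{-1/2}$ as $z\uparrow1$. Since
$c_n(a,0)$ is nonincreasing, Karamata's theorem applies.

(ii) Now $g_n=O(n^{-1/2})$. Write $c_n=c_n(a,b)$. Letting $z\uparrow1$ in
\eqref{Spitzer} gives $\sum c_k<\infty$, and differentiating \eqref{Spitzer}
gives
\[
nc_n=\sum_{0\le k\le n/2}c_kg_{n-k}+\sum_{n/2<k<n}c_kg_{n-k}.
\]
As $g_n\le1$, we get $c_n=O(1/n)$. The first sum is $O(n^{-1/2})$, and the
second is at most $C\sqrt n\,\max_{k>n/2}c_k=O(n^{-1/2})$. Hence
$c_n=O(n^{-3/2})$, and the second sum is in fact $O(1/n)$:
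\begin{equation}\label{cn}
n^{3/2}c_n=\sum_{0\le k\le n/2}c_k\,\sqrt n\,g_{n-k}+O(n^{-1/2}).
\end{equation}
The Berry--Esseen theorem also gives $\PP(j\le S_n<j+1)\le Cn^{-1/2}$ uniformly
in $j$, so the local limit theorem extends to the exponentially decaying
function $\varphi=f$. Under A3$'$ it shows that $\sqrt n\,g_n$ has a positive
limit. Dominated convergence in \eqref{cn} ends the proof.
\end{proof}

\subsection{Negative moments of $D_n$}

\begin{proposition}\label{P_mom}
Let $b\in\{0,1\}$ and $s>b$. If $b=1$, assume A3$'$. Then
\[
n^{b+1/2}\,\EE\big[e^{-bS_n}D_n^{-s}\big]
\]
has a limit in $(0,\infty)$.
\end{proposition}

\begin{proof}
Put $a=s-b$, $\gamma=b+1/2$ and $W_n=e^{sL_n-bS_n}$, so that
$\EE[W_n]=c_n(a,b)$.

\smallskip
1) \emph{The basic estimate.} Fix $0\le k\le n$, and let primes refer to the
walk $S'_j=S_{k+j}-S_k$. Both $L_k$ and $S_k+L'_{n-k}$ are at least $L_n$, whence
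\[
(s+1)L_n\le(a+\tfrac12)L_k+\gamma\,(S_k+L'_{n-k}).
\]
Equivalently,
\[
W_ne^{L_n-S_k}\le e^{aL_k-(S_k-L_k)/2}\cdot e^{L'_{n-k}/2-b(S'_{n-k}-L'_{n-k})}.
\]
The two factors are independent, with means $c_k(a,\frac12)$ and
$c_{n-k}(\frac12,b)$. By Lemma~\ref{L_min}, for all integers $t\ge0$ and $n>2t$,
\begin{equation}\label{key}
\sum_{k=t}^{n-bt}\EE\big[W_ne^{L_n-S_k}\big]
\le\sum_{k=t}^{n-bt}\frac{C}{(k+1)^{3/2}(n-k+1)^{\gamma}}
\le\frac{C}{(t+1)^{1/2}\,n^{\gamma}},
\end{equation}
with $C$ independent of $t$ and $n$. For the last inequality, split the sum at
$n/2$. The terms with $k\le n/2$ contribute at most $Cn^{-\gamma}(t+1)^{-1/2}$.
The others contribute at most $Cn^{-3/2}(t+1)^{-1/2}$ if $b=1$, and at most
$C/n$ if $b=0$.

\smallskip
2) \emph{Lower bound.} Let $\Lambda_n=e^{L_n}D_n$. By \eqref{key} with $t=0$,
$\EE[W_n\Lambda_n]\le Cn^{-\gamma}$. Jensen's inequality for the probability
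measure $W_n\,d\PP/\EE[W_n]$, together with Lemma~\ref{L_min}, gives for large $n$
\[
\EE\big[e^{-bS_n}D_n^{-s}\big]=\EE\big[W_n\Lambda_n^{-s}\big]
\ge\frac{(\EE[W_n])^{s+1}}{(\EE[W_n\Lambda_n])^{s}}\ge\frac1{Cn^{\gamma}}.
\]

3) \emph{Replacing the middle of $D_n$ by its largest term.} Fix $t\ge1$, let
$n>2t$, and put $n'=n-bt$ and
\[
D_{n,t}=D_{t-1}+\max_{t\le k\le n'}e^{-S_k}+\sum_{n'<k\le n}e^{-S_k}.
\]
Since $e^{-L_n}\le D_{n,t}\le D_n$, the mean value theorem yields
\[
0\le D_{n,t}^{-s}-D_n^{-s}\le s\,e^{(s+1)L_n}\sum_{k=t}^{n'}e^{-S_k}.
\]
Multiplying by $e^{-bS_n}$ and using \eqref{key}, we obtain
\[
0\le n^{\gamma}\,\EE\big[e^{-bS_n}D_{n,t}^{-s}\big]
-n^{\gamma}\,\EE\big[e^{-bS_n}D_n^{-s}\big]\le Ct^{-1/2}.
\]
It is thus enough to show that $n^{\gamma}\,\EE[e^{-bS_n}D_{n,t}^{-s}]$ has a
finite limit for each fixed $t$. The sequence in the statement is then Cauchy,
and its limit is positive by step 2).

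\smallskip
4) \emph{Convergence for fixed $t$.} Let $m=n'-t$, let primes refer to the walk
$S'_j=S_{t+j}-S_t$, and set
\[
U=e^{L'_m},\qquad V=e^{-b(S'_m-L'_m)},\qquad R=S_n-S_{n'},\qquad
Q=\sum_{n'<k\le n}e^{S_{n'}-S_k}.
\]
(For $b=0$ we have $V=1$ and $R=Q=0$.) The vector $(D_{t-1},S_t,R,Q)$ is
independent of $(U,V)\in(0,1]^2$, and its law does not depend on $n$. Therefore
$\EE[e^{-bS_n}D_{n,t}^{-s}]=\EE[\Phi(U,V)]$, where
\[
\Phi(u,v)=\EE\Big[e^{-b(S_t+R)}u^{-b}v\,
\big\{D_{t-1}+e^{-S_t}u^{-1}(1+vQ)\big\}^{-s}\Big]
\]
does not depend on $n$. Let $\delta=\min(a,1)$. The expression in braces is at
least $\max(1,e^{-S_t}/u)$, and $s\ge b+\delta$. So the integrand is at most
$e^{\delta S_t-bR}u^{\delta}v$, which is integrable by A2. Hence
$\Psi(u,v)=u^{-\delta/2}v^{-1/2}\Phi(u,v)$ extends to a continuous function on
$[0,1]^2$, and we have to prove the convergence of
\[
m^{\gamma}\,\EE\big[U^{\delta/2}V^{1/2}\Psi(U,V)\big],\qquad m\to\infty.
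\]
If $\Psi$ is replaced by a monomial $u^jv^l$, this is
$m^{\gamma}c_m(j+\delta/2,\,b(l+1/2))$, which converges by Lemma~\ref{L_min}.
The case $j=l=0$ shows that the weights have bounded total mass. By the
Weierstrass theorem, convergence therefore holds for every continuous $\Psi$.
\end{proof}

\begin{corollary}\label{C_weak}
The measures $n^{1/2}\mu_n$ converge weakly on $[0,1]$ to a finite measure
$\mu$. Under A3$'$, the measures $n^{3/2}\nu_n$ converge weakly to a finite
measure $\nu$. Both limits give positive mass to $(0,1]$.
\end{corollary}

\begin{proof}
The moments of order $j\ge0$ of $\mu_n$ and $\nu_n$ are
$\EE[\bar D_n^{-1/4-j}]$ and $\EE[e^{-S_n}D_n^{-5/4-j}]$. Apply
Proposition~\ref{P_mom} with $b=0$ to $-\mathbf{S}$, which also satisfies A2,
and with $b=1$ to $\mathbf{S}$. On $[0,1]$, convergence of all moments implies
weak convergence. The limits have positive first moments.
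\end{proof}

\section{Proof of Theorem \ref{T}}\label{sec_proof}

For finite measures $\alpha,\beta$ on $[0,1]$ write
$\langle\alpha,\beta\rangle=\iint\kappa(x,y)\,\alpha(dx)\,\beta(dy)$. Since
$\kappa$ is a uniform limit of polynomials on $[0,1]^2$, this bilinear form is
jointly continuous for weak convergence. It is positive when both measures
charge $(0,1]$, as $\mu_i,\nu_m,\mu$ and $\nu$ do. Lemma~\ref{L_prod} and
Corollary~\ref{C_weak} now settle each case.

\subsection{The case $i=n-N$}
As $n\to\infty$,
\[
n^{1/2}\,\PP(\A_{n-N}(n))=\langle n^{1/2}\mu_{n-N},\,\nu_{N-1}\rangle
\to\langle\mu,\nu_{N-1}\rangle=:r_N\in(0,\infty).
\]

\subsection{The case of fixed $i$}
Under A3$'$, as $n\to\infty$,
\[
n^{3/2}\,\PP(\A_i(n))=\langle\mu_i,\,n^{3/2}\nu_{n-i-1}\rangle
\to\langle\mu_i,\nu\rangle=:w_i\in(0,\infty).
\]

\subsection{The case $\min(i,n-i)\to\infty$}
Under A3$'$,
\[
i^{1/2}(n-i)^{3/2}\,\PP(\A_i(n))
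=\langle i^{1/2}\mu_i,\,(n-i)^{3/2}\nu_{n-i-1}\rangle
\to\langle\mu,\nu\rangle=:K\in(0,\infty).
\]
Theorem~\ref{T} is proved. \qed

\medskip
These formulas also show that the three regimes match: under A3$'$, both
$i^{1/2}w_i$ and $N^{3/2}r_N$ tend to $K$.

\section{Periodic walks and other initial states}\label{sec_compl}

\subsection{The case of a periodic walk}\label{sec_per}

\begin{proposition}\label{P_per}
(i) Let $X$ have span $h$ and be concentrated on $x_0+h\Z$. Let $\mathcal{N}$ be
an infinite set of positive integers along which $nx_0$ converges modulo $h$.
Then points 1) and 3) of Theorem~\ref{T} hold, with limits depending on
$\mathcal{N}$, if $n$ in point 1) and $n-i$ in point 3) are restricted to
$\mathcal{N}$.

(ii) Let $\PP(X=\lambda)=2/3$ and $\PP(X=-2\lambda)=1/3$. If $\lambda$ is large
enough, then $n^{3/2}\,\PP(\A_0(n))$ has no limit, although A1--A2 hold.
\end{proposition}

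\begin{proof}
(i) Hypothesis A3$'$ entered only through the convergence of $\sqrt n\,g_n$. The
function $x\mapsto\sum_jf(x+jh)$ is continuous, positive and $h$-periodic. By
\eqref{LLT}, $\sqrt n\,g_n$ therefore has a positive limit along every translate
of $\mathcal{N}$. By \eqref{cn}, so has $n^{3/2}c_n(a,b)$. All later steps shift
the index only by fixed integers, so they apply unchanged along these translates.

(ii) Let $\lambda\ge1$ and write $S_n=\lambda T_n$. The walk $T$ has steps $1$
and $-2$, so $T_n\equiv n\pmod 3$. Constants below depend only on $T$. Put
$J_n=\min_{1\le k\le n}T_k\le1$ and $\ell_n=\min(0,J_n)$. By \eqref{H},
\[
\HH_{0,n}=\frac{e^{-S_n}}{B_1B_0}\le e^{-\lambda M_n},\qquad
M_n:=(T_n-J_n)-\ell_n.
\]
The integer $M_n\ge0$ vanishes only if $T_n=J_n\in\{0,1\}$. So for
$n\equiv2\pmod3$ we have $M_n\ge1$. Using $J_n\le\ell_n+1$ and
Lemma~\ref{L_min}(ii) for $T$, we get
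\begin{equation}\label{up}
\PP(\A_0(n))\le e^{1-\lambda}\,\EE[e^{-M_n}]
\le e^{2-\lambda}\,\EE[e^{2\ell_n-T_n}]\le Ce^{-\lambda}n^{-3/2}.
\end{equation}

Now let $n\equiv0\pmod3$ and $\mathcal{B}_n=\{T_n=\ell_n=0\}$. If $T_n=0$, some
cyclic shift of the increments produces a path in $\mathcal{B}_n$. Hence, by
\eqref{LLT}, $\PP(\mathcal{B}_n)\ge\PP(T_n=0)/n\ge C^{-1}n^{-3/2}$. On
$\mathcal{B}_n$ we have $\HH_{0,n}\ge\Sigma_n^{-2}$, where
$\Sigma_n=\sum_{k=0}^ne^{-T_k}$. The estimate \eqref{key} does not require
A3$'$. Applied to $T$ with $b=1$, $s=2$, $t=0$, it gives
$\EE[\Sigma_n;\mathcal{B}_n]\le Cn^{-3/2}$. By Jensen's inequality,
\[
\PP(\A_0(n))\ge\frac{\PP(\mathcal{B}_n)^3}{(\EE[\Sigma_n;\mathcal{B}_n])^2}
\ge C^{-1}n^{-3/2}.
\]
For large $\lambda$, this and \eqref{up} rule out a limit.
\end{proof}

\subsection{The case of a general $Y_0$}\label{sec_init}

We took $Y_0=1$, as in \cite{SV2,VD}, whereas the definition in \cite{SV} allows
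any $Y_0$ independent of $\mathcal{E}$. Theorem~\ref{T} remains true in that
setting for the immigrants $i\ge1$. Indeed, if $G$ is the generating function of
$Y_0$, then \eqref{H} becomes
\[
\PP(\A_i(n)\,|\,\mathcal{E})=\HH^0\,G(1-1/B_0),\qquad
\HH^0=\frac{e^{-S_i}e^{-S_n}}{B_{i+1}B_1}.
\]
The variable $\HH^0$ is distributed as $\HH_{i-1,n-1}$, so Theorem~\ref{T}
describes $\EE[\HH^0]$. Moreover, $\HH^0$ equals the right-hand side of
\eqref{split} with $1/x=\sum_{k=1}^ie^{S_i-S_k}$.

Let $i$ be fixed. Given $X_1,\ldots,X_{i+1}$, the factor $G(1-1/B_0)\le1$ is a
positive continuous function of $y$. Thus
$\PP(\A_i(n))=\int\kappa_i\,d\nu_{n-i-1}$ for a function $\kappa_i$ which is
continuous on $[0,1]$ and positive on $(0,1]$, and point 1) follows.

Now let $i\to\infty$. We have $1/B_0\le xe^{S_i}$ and
$\HH^0\le e^{X_{i+1}/2}x^{1/2}e^{-S'_m}y^{3/2}$. By $D_k\ge e^{-L_k}$ and
Lemma~\ref{L_min}(ii), both applied to $\mathbf{S}$ and to $-\mathbf{S}$,
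\[
\EE[\HH^0/B_0]\le C\,\EE\big[e^{S_{i-1}}\bar D_{i-1}^{-3/2}\big]\,
\EE\big[e^{-S_m}D_m^{-3/2}\big]\le C\,i^{-3/2}(n-i)^{-3/2}.
\]
In points 2) and 3) this is $o(\EE[\HH^0])$. Since
$0\le1-G(1-1/B_0)\le\PP(Y_0>M)+M/B_0$ for every $M>0$, we conclude that
$\PP(\A_i(n))\sim\EE[\HH^0]$. So points 2) and 3) hold with the same constants
$r_N$ and $K$.

\end{document}
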